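\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cl}{\mathcal L}
\newcommand{\cp}{\mathcal P}
\newcommand{\ck}{\mathcal K}
\newcommand{\ce}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On the Lyapunov exponents of the FPUT chain]{On the Lyapunov exponents of the Fermi--Pasta--Ulam--Tsingou chain at low temperature}
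\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{FPUT chain, Lyapunov exponents, Kolmogorov--Sinai entropy, kinetic time scale}

\begin{document}

\begin{abstract}
We consider the periodic Fermi--Pasta--Ulam--Tsingou chain with $N$ particles and polynomial potential $V(r)=\frac12r^2+O(r^{2+s})$, in equilibrium at a small temperature $\theta$. Heuristic arguments and simulations predict that for $s\geq 2$ the largest Lyapunov exponent is of order $\theta^s$, whereas Gronwall's inequality only gives $\theta^{s/2}$. We prove the upper bound in this prediction, up to logarithms: for $N\geq\theta^{-s}$, with high probability,
$$\chi_1\leq \theta^s\log^C(N/\theta).$$

We also show that the Kolmogorov--Sinai entropy per particle is at most $\theta^s\log^C(1/\theta)$, uniformly in $N\geq\theta^{-s}$. The results cover the $\beta$-chain ($s=2$), and extend to the chain with random cubic coefficients, with the predicted exponent $s=1$. No lower bound is proved.
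\end{abstract}

\maketitle

\section{Presentation of the problem}

This paper is concerned with the rate at which nearby trajectories separate in the Fermi--Pasta--Ulam--Tsingou (FPUT) chain
\begin{equation}\label{fput}
\dot r_x=p_{x+1}-p_x,\qquad \dot p_x=V'(r_x)-V'(r_{x-1}),\qquad x\in\Z_N:=\Z/N\Z .
\end{equation}
Here $V$ is a real polynomial of degree $m\geq4$ such that, for some integer $s\geq1$ and some $c_0>0$,
\begin{equation}\label{hyp-V}
V(r)=\tfrac12r^2+O(r^{2+s})\quad\text{as }r\to0,\qquad V(r)\geq c_0r^2\quad\text{on }\R .
\end{equation}
The main example is the $\beta$-chain $V(r)=\frac12r^2+\frac\beta4r^4$, for which $s=2$.

We write $z=(r_x,p_x)_{x\in\Z_N}$ and denote the flow by $\Phi_t$. The sublevel sets of the energy are compact and invariant. By Oseledets' theorem, the Lyapunov exponents
$$\chi_j(z):=\lim_{t\to\infty}\frac1t\log\sigma_j\big(D\Phi_t(z)\big),\qquad 1\leq j\leq 2N,$$
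therefore exist almost surely under any invariant probability measure. Here $\sigma_1\geq\sigma_2\geq\dots$ are the singular values.

\smallskip

The size of $\chi_1$ for a long chain at small specific energy, or equivalently at small temperature $\theta$, has been studied for more than thirty years. For the $\beta$-chain, the law $\chi_1\sim\theta^2$ was observed numerically by Pettini and Landolfi \cite{PL}. It was then derived in \cite{CLP,CCP} from a model in which the tangent dynamics is replaced with a single oscillator whose frequency is perturbed by white noise. Benettin, Pasquali and Ponno \cite{BPP} extended both the simulations and the heuristic theory, and formulated the rule
\begin{equation}\label{rule}
\chi_1\sim\theta^s\qquad\text{for}\quad V(r)=\tfrac12r^2+O(r^{2+s}),\quad s\geq2,
\end{equation}
where $r^{2+s}$ is understood to be the first anharmonic term. They tested it for $s=2,3,4$, and found the exponent $1$ for some chains with random cubic coefficients. For the $\beta$-chain they also reported a residual, roughly logarithmic, dependence on $N$.

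\smallskip

Much less has been proved. The harmonic part of the linearization of \eqref{fput} is skew-symmetric, and the rest has size $\max_x|V''(r_x)-1|$. Gronwall's inequality thus gives $\chi_1\lesssim\theta^{s/2}$ up to logarithms, which is the square root of \eqref{rule}. General bounds in terms of the curvature of the potential can be found in \cite{Das}, but we know of no earlier rigorous improvement of the exponent $s/2$.

The difficulty is that \eqref{rule} involves the \emph{kinetic} time $\theta^{-s}$, the inverse square of the size of the nonlinearity. For comparison, this time is $\theta^{-2}$ in the $\beta$-chain, while the averaging theorems of \cite{MBC,GMMP} for generic FPUT chains in the thermodynamic limit concern times of order $\theta^{-1}$. The derivation of the wave kinetic equation in \cite{VW} also stops before the kinetic time.

\smallskip

Let us specify the measures under consideration. We fix $P_0\geq0$, and for $\theta>0$ and a pressure $|P|\leq P_0\theta^{(s+1)/2}$ we introduce the probability measures
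$$\rho(dr\,dp):=Z^{-1}e^{-(p^2/2+V(r)+Pr)/\theta}\,dr\,dp,\qquad \mu_N:=\rho^{\otimes N}.$$
The Gibbs measure $\mu_N$ is invariant under \eqref{fput}. Set
$$M:=\lfloor\theta^{-s}\rfloor .$$
For $N\geq M$ and $A\geq1$, we call a probability measure $\nu$ on $\R^{2N}$ \emph{$A$-admissible} if it is invariant, and if its marginal on every arc of $M$ consecutive sites is at most $A\mu_M$. The Gibbs measure is $1$-admissible. See Remark \ref{rk:micro} for the microcanonical measure.

The following elementary lemma, proved in Appendix \ref{sec:app}, reduces the problem to a finite time and to one column of the Jacobian matrix.

\begin{lemma}\label{lem:reduc}
For every invariant probability measure $\nu$ and all $T>0$, $R\geq1$,
$$\int\sum_{j=1}^{2N}\Big(\chi_j-\frac{\log R}{T}\Big)_+d\nu\leq\frac1{2T}\sum_e\int\log\big(1+R^{-2}|D\Phi_T\,e|^2\big)\,d\nu,$$
where $e$ runs over the canonical basis of $\R^{2N}$.
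\end{lemma}

\begin{notation}
The following conventions are in force throughout.

\noindent$\bullet$ Constants $C,c$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $V$, $s$ and $P_0$. Unnumbered constants may change from line to line. We always assume $\theta\leq\theta_0$, where $\theta_0$ is small in terms of the same data.

\noindent$\bullet$ We set $g:=\theta^{s/2}$, so that $M=\lfloor g^{-2}\rfloor$.

\noindent$\bullet$ We divide all coordinates by $\sqrt\theta$, which does not affect $D\Phi_t$. Then $\rho$ becomes proportional to $e^{-p^2/2-U(r)}$, and \eqref{fput} holds with $V$ replaced by
\begin{equation}\label{def-U}
U(r):=\theta^{-1}\big(V(\sqrt\theta r)+P\sqrt\theta r\big)=\tfrac12r^2+gW(r).
\end{equation}
The polynomial $W$ has degree $m$ and coefficients $O(1)$, and $U(r)\geq\frac{c_0}{2}r^2-1$.

\noindent$\bullet$ $\cp_n\subset L^2(\mu_M)$ is the space of complex polynomials of total degree at most $n$, and $\Pi_n$ is the orthogonal projection onto it.

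\noindent$\bullet$ $\cl$ is the Liouville operator of the chain with $M$ sites: $\frac{d}{dt}F\circ\Phi_t=(\cl F)\circ\Phi_t$.
\end{notation}

\subsection{Polynomial approximation of the flow and related questions}

In view of Lemma \ref{lem:reduc}, we need to bound $D\Phi_T$ for $T$ slightly smaller than $g^{-2}$. A very crude bound is enough, since only its logarithm matters. We will not estimate the linearized equation directly over such times, because its coefficients depend on the unknown trajectory. Instead we approximate $\Phi_t$ in $L^2(\mu_M)$ by polynomials of logarithmic degree, whose derivatives are controlled by their norms. This raises three questions.

\smallskip
\noindent$\mathbf{(P1)}$ On polynomials of low degree, is the anharmonic part of $\cl$, integrated along a harmonic flow for a time $\tau$, of size $g\sqrt\tau$ rather than $g\tau$?

\smallskip
\noindent$\mathbf{(P2)}$ Does such a first-order bound control the whole perturbation series, and then the Jacobian matrix of the true flow?

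\smallskip
\noindent$\mathbf{(P3)}$ Can one pass from $M$ sites to an arbitrary number $N\geq M$ of sites?

\subsection{Objective of the study}

\emph{We answer these three questions positively, and deduce the upper bound in \eqref{rule} for every $s$, up to logarithmic factors.} The estimate applies to the whole Lyapunov spectrum, and yields a bound on the entropy per particle which survives the limit $N\to\infty$ at fixed temperature.

\section{Main results}

\subsection{Problem (P1): square-root cancellation for the Liouville operator}

\begin{proposition}\label{prop:sqrt}
There is a constant $C_1$ such that the following holds for every integer $n\geq\log(1/g)$ with $gn^{C_1}\leq1$. On $\cp_n$ one can write
$$\Pi_n\cl\,\Pi_n=\cl_0+B,$$
where $\cl_0$ is skew-adjoint and preserves each $\cp_d$, $d\leq n$, and where
\begin{equation}\label{sqrt}
\|B\|\leq gn^{C_1},\qquad \Big\|\int_Ie^{-t\cl_0}Be^{t\cl_0}\,dt\Big\|\leq gn^{C_1}|I|^{1/2}
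\end{equation}
for every interval $I$ of length at most $M$. Moreover,
\begin{equation}\label{markov}
\|\nabla F\|_{L^2(\mu_M)}\leq n^{C_1}\|F\|_{L^2(\mu_M)},\qquad F\in\cp_n .
\end{equation}
\end{proposition}

\subsection{Problem (P2): the Jacobian matrix up to the kinetic time}

The exponent $\frac12$ in \eqref{sqrt} is the limiting one for Young's construction of iterated integrals. Since $B$ is bounded, this only costs a logarithm, and we obtain the next statement.

\begin{proposition}\label{prop:jac}
There is a constant $C_2\geq2m$ such that, if $K\geq10\log(1/g)$ is an integer and $T:=g^{-2}K^{-C_2}\geq2$, then the flow of the chain with $M$ sites satisfies
$$\mu_M\big(\|D\Phi_T\|>e^K\big)\leq e^{-K}.$$
\end{proposition}

\subsection{Problem (P3): long chains}

\begin{proposition}\label{prop:long}
Let $N\geq M$, let $\nu$ be $A$-admissible, let $K\geq10\log(1/g)$ be an integer, and set
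$$T:=\max\big(2,g^{-2}K^{-C_2}\big),\qquad R:=\exp\big(K^{2m+1}\big).$$
Then for every vector $e$ of the canonical basis,
$$\int\log\big(1+R^{-2}|D\Phi_T\,e|^2\big)\,d\nu\lesssim AT^3K^{2m}e^{-K}.$$
\end{proposition}

Our main theorem follows at once.

\begin{theorem}\label{thm:main}
Let $V$ satisfy \eqref{hyp-V}. There are $C,\theta_0>0$ such that for all $\theta\leq\theta_0$, $N\geq\theta^{-s}$, every $A$-admissible measure $\nu$ and every $\ell\geq\log(A/\theta)$,
\begin{equation}\label{main}
\int\sum_{j=1}^{2N}\big(\chi_j-\theta^s\ell^C\big)_+\,d\nu\leq Ne^{-\ell}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:reduc} and Proposition \ref{prop:long} with $K=\lceil10s\ell\rceil$. Since $\ell\geq\log(1/\theta_0)$ is large, we have $T^{-1}\log R\leq g^2K^{C_2+2m+1}\leq\theta^s\ell^C$. Also $AT^3\leq e^{4s\ell}$, so each of the $2N$ integrals on the right-hand side of Lemma \ref{lem:reduc} is at most $e^{-\ell}$.
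\end{proof}

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}, and for a larger constant $C$:

\noindent$(i)$ The largest Lyapunov exponent satisfies
$$\nu\big(\chi_1>\theta^s\log^C(AN/\theta)\big)\leq\theta/N .$$

\noindent$(ii)$ The Kolmogorov--Sinai entropy satisfies
$$N^{-1}h_\nu(\Phi_1)\leq\theta^s\log^C(A/\theta).$$
\end{corollary}

\begin{proof}
For $(i)$, take $\ell=(s+2)\log(AN/\theta)$, so that $Ne^{-\ell}\leq\theta^{s+2}/N$, and use Markov's inequality. For $(ii)$, take $\ell=s\log(A/\theta)$ and use Ruelle's inequality $h_\nu(\Phi_1)\leq\int\sum_j(\chi_j)_+\,d\nu$ (see \cite{Ruelle}), which applies on each compact energy sublevel set.
\end{proof}

The method also covers the ``variable $\alpha$'' chain of \cite{BPP}.

\begin{theorem}\label{thm:random}
Let the potential of the bond $x$ be $V_x(r)=\frac12r^2+\frac{\alpha_x}{3}r^3+\frac\beta4r^4$, where the $\alpha_x$ are bounded i.i.d.\ random variables such that $V_x(r)\geq c_0r^2$. Let $\mu^\alpha_N$ be the corresponding Gibbs measure at temperature $\theta$ and zero pressure. There are $C,\theta_0>0$, depending only on $\beta$, $c_0$ and the law of $\alpha_0$, such that for $\theta\leq\theta_0$, $N\geq\theta^{-1}$ and $\ell\geq\log(1/\theta)$,
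$$\mathbb E_\alpha\int\sum_{j=1}^{2N}\big(\chi_j-\theta\ell^C\big)_+\,d\mu_N^\alpha\leq Ne^{-\ell}.$$
\end{theorem}

\begin{remark}
We only prove one half of \eqref{rule}, and we make no attempt to optimize the logarithms. A positive lower bound for $\chi_1$ on a set of positive Gibbs measure would give positive metric entropy for the chain, which is out of reach of our method. The evidence that the powers of $\theta$ are optimal is thus the numerical and heuristic evidence of \cite{BPP}. It concerns Theorem \ref{thm:main} for $s\geq2$, and Theorem \ref{thm:random} for instance when $\alpha_x=\pm1$. For the homogeneous chain with $s=1$, which is close to the Toda chain, the simulations suggest the exponent $\frac32$, and our exponent $1$ is presumably not optimal.
\end{remark}

\begin{remark}\label{rk:micro}
Simulations are usually run at fixed energy and length. By \eqref{def-U}, the pressure for which $r$ has mean zero is $O(\theta^{(s+1)/2})$, so it is allowed above. The mean energy per site is then equivalent to $\theta$. Condition $\mu_N$ on the total length, momentum and energy being equal to their means. The resulting measure is invariant, and the usual equivalence of ensembles (through the local central limit theorem) shows that it is $2$-admissible once $N$ is large in terms of $\theta$. Note that our boundary conditions are periodic, while \cite{BPP} uses fixed ends.
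\end{remark}

\begin{remark}
Several ingredients come from earlier work. Grading a generator by orthogonal polynomials of a product measure is a familiar tool for stochastic lattice dynamics, see e.g.\ \cite{BG}. Resonance integrals like those of Lemma \ref{lem:sublevel} appear in the kinetic theory of the $\beta$-chain \cite{LS}. The dyadic passage from the first Dyson term to the whole series (Lemma \ref{lem:dyson}) follows the idea used by Black, Drogin and Hern\'andez \cite{BDH} for random Schr\"odinger equations, and is an endpoint form of Young's argument \cite{Young}. The use of stationarity to bound amplitudes and propagation speed in Section \ref{sec:long} goes back to \cite{LLL,MPPT}.
\end{remark}

Sections \ref{sec:sqrt}, \ref{sec:jac} and \ref{sec:long} contain the proofs of Propositions \ref{prop:sqrt}, \ref{prop:jac} and \ref{prop:long}, respectively. Theorem \ref{thm:random} is proved in Section \ref{sec:random}, and Lemma \ref{lem:reduc} in the appendix.

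\section{Square-root cancellation for the Liouville operator}\label{sec:sqrt}

\subsection{The Liouville operator in Fock space}\label{subsec:fock}

Let $(\pi_j)_{j\geq0}$ be the orthonormal polynomials of the $r$-marginal of $\rho$, with positive leading coefficients, and let $(h_j)_{j\geq0}$ be the normalized Hermite polynomials. We identify the orthonormal family $\prod_x\pi_{j_x}(r_x)h_{k_x}(p_x)$ with the occupation number basis of the bosonic Fock space over $\fh:=\mathbb C^{2M}$. Then $\cp_n$ is the space of vectors with at most $n$ particles.

Let $\ep_x,\ep_x'$ be the basis vectors of $\fh$ attached to $r_x,p_x$, and let $a_x,b_x$ be their annihilation operators. Thus $a_x\pi_j(r_x)=\sqrt j\,\pi_{j-1}(r_x)$ and $b_x=\partial_{p_x}$. Set $\partial_x:=\partial_{r_x}$ and $d_x:=b_{x+1}-b_x$. Integration by parts gives $p_x=b_x+b_x^*$ and $U'(r_x)=\partial_x+\partial_x^*$, and so
\begin{equation}\label{liouville}
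\cl=\sum_x\big[(d_x+d_x^*)\partial_x-(\partial_x+\partial_x^*)d_x\big]=\sum_x\big(d_x^*\partial_x-\partial_x^*d_x\big).
\end{equation}
By Lemma \ref{lem:onesite} below, we have on $\cp_n$
\begin{equation}\label{expand}
\partial_x=\kappa a_x+g\sum_{(j,k)}c_{jk}\,(a_x^*)^{j-1}a_x^k+R_x ,
\end{equation}
where the sum runs over $1\leq j\leq k$ with $k\geq2$ and $j+k\leq m$. Here $\kappa=1+O(g)$ and $c_{jk}=O(1)$ are real. The operator $R_x$ acts on the variable $r_x$ only, strictly lowers its degree, and has norm at most $g^2n^C$.

We accordingly define
$$\cl_0:=\kappa\sum_x(d_x^*a_x-a_x^*d_x).$$
This is the second quantization of the skew-adjoint operator
$$J:=\kappa\sum_x\big(|\ep'_{x+1}-\ep'_x\rangle\langle\ep_x|-|\ep_x\rangle\langle\ep'_{x+1}-\ep'_x|\big)$$
on $\fh$, and it preserves the number of particles. We then have $\Pi_n\cl\Pi_n=\cl_0+B$, with
$$B=g\sum_{(j,k)}c_{jk}(B_{jk}-B_{jk}^*)+B_R-B_R^*,\qquad B_{jk}:=\sum_xd_x^*(a_x^*)^{j-1}a_x^k,\qquad B_R:=\sum_xd_x^*R_x .$$
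The operators $B_{jk}$ and $B_R$ preserve $\cp_n$, and their adjoints are taken in $\cp_n$.

\subsection{Proof of Proposition \ref{prop:sqrt}}

\subsubsection{Static bounds}
If $S_x$ acts on the variable $r_x$, has norm at most $\gamma$ and vanishes on constants, then $S_x^*S_x\leq\gamma^2a_x^*a_x$. Hence for $F\in\cp_n$,
$$\sum_x\|S_xF\|^2\leq\gamma^2n\|F\|^2,\qquad\text{while}\qquad\sum_x\|d_xF\|^2\leq4\sum_x\|b_xF\|^2\leq 4n\|F\|^2 .$$
The choice $S_x=\partial_x$ gives \eqref{markov}. By the Cauchy--Schwarz inequality, $\sum_xd_x^*S_x$ has norm at most $2\gamma n$ as a form on $\cp_n$. Thus $\|B\|\leq gn^C$ and $\|B_R\|\leq g^2n^C$.

This proves \eqref{sqrt} when $\tau:=|I|\leq1$. It also handles the contribution of $B_R$ for all $\tau\leq M$, because $g^2\tau\leq g\sqrt\tau$. It remains to treat $B_{jk}$ for $1\leq\tau\leq M$.

\subsubsection{Reduction to a kernel}
An operator $\ck:\fh^{\otimes k}\to\fh^{\otimes j}$ is the kernel of a normally ordered monomial with $j$ creation and $k$ annihilation operators. The norm of this monomial on $\cp_n$ is at most $n^{(j+k)/2}\|\ck\|$.

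Let $\iota_j:\ell^2(\Z_M)\to\fh^{\otimes j}$ be the isometry which maps the $x$-th basis vector to $\ep_x^{\otimes j}$, and let $J_j$ be the generator of $(e^{tJ})^{\otimes j}$. Since $J\ep_x=\kappa(\ep'_{x+1}-\ep'_x)$, the kernel of $B_{jk}$ is $(\kappa j)^{-1}J_j\iota_j\iota_k^*$. As $\log(2+M)\lesssim n$, it is enough to prove that
\begin{equation}\label{kernel}
\Big\|\int_IJ_je^{-tJ_j}\iota_j\iota_k^*e^{tJ_k}\,dt\Big\|\lesssim\sqrt\tau\,\log(2+\tau),\qquad j\geq1,\ k\geq2 .
\end{equation}

\subsubsection{Spectral measures}
For $q\in\frac{2\pi}M\Z_M$, set $u_{j,q}:=M^{-1/2}\sum_xe^{iqx}\ep_x^{\otimes j}$. Then
$$\iota_j\iota_k^*=\sum_q|u_{j,q}\rangle\langle u_{k,q}|,\qquad u_{j,q}=M^{-\frac{j-1}2}\sum_{q_1+\dots+q_j=q}u_{1,q_1}\otimes\dots\otimes u_{1,q_j}.$$
Let $\fm_{j,q}$ be the spectral measure of the self-adjoint operator $J_j/(2i\kappa)$ at the unit vector $u_{j,q}$. One computes $J^2u_{1,q}=-4\kappa^2\sin^2(q/2)u_{1,q}$ and $\langle u_{1,q},Ju_{1,q}\rangle=0$. Since $J$ commutes with translations, $\fm_{j,q}$ is the law of
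$$\pm|\sin(q_1/2)|\pm\dots\pm|\sin(q_j/2)|,$$
where the signs are independent and symmetric, and $(q_1,\dots,q_j)$ is uniform among the tuples with sum $q$.

Replacing $q_1,\dots,q_{j-1}$ with continuous uniform variables changes this sum by $O(1/M)$ under the obvious coupling. After this replacement, the sum has the law of $\sum_i\sin\vp_i$, where $\vp_i$ is chosen at random among the two solutions of $2\vp_i=q_i$ modulo $2\pi$. Write $\fm(E,\delta):=\fm([E-\delta,E+\delta])$. With the notation of Lemma \ref{lem:sublevel}, we obtain for $j\geq2$ and $\delta\geq1/M$
$$\fm_{j,q}(E,\delta)\leq Q_{j,q/2}(E,C\delta)+Q_{j,q/2+\pi}(E,C\delta).$$
That lemma therefore gives, for $j\geq2$ and $1/M\leq\delta\lesssim1$,
\begin{align}
(|E|+\delta)\,\fm_{j,q}(E,\delta)&\lesssim\sqrt\delta,\label{m-a}\\
\big(|\sin(q/2)|+\delta\big)^2\,\fm_{j,q}\big(\pm\sin(q/2),\delta\big)&\lesssim\delta\log^2(2+1/\delta).\label{m-b}
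\end{align}

\subsubsection{Proof of \eqref{kernel}}
The operator in \eqref{kernel} is an orthogonal direct sum over the total momentum $q$. By the spectral theorem, the summand of index $q$ has the norm of an integral operator from $L^2(\fm_{k,q})$ to $L^2(\fm_{j,q})$, whose kernel is bounded in modulus by
$$C|E|\min\big(\tau,|E-E'|^{-1}\big)\lesssim\sum_\delta\frac{|E|}{\delta}\1_{\{|E-E'|\leq\delta\}}.$$
The sum runs over $\delta=2^i/\tau\leq4m$, $i\geq0$. Cutting the line into intervals of length $\delta$, we see that the term of index $\delta$ has norm at most
$$C\delta^{-1}\sup_E\,(|E|+\delta)\big(\fm_{j,q}(E,2\delta)\,\fm_{k,q}(E,2\delta)\big)^{1/2}.$$
If $j\geq2$, this is $O(\delta^{-1/2})$ by \eqref{m-a}. If $j=1$, only points $E$ within $2\delta$ of $\pm\sin(q/2)$ contribute, and \eqref{m-b}, applied to $\fm_{k,q}$, gives $O(\delta^{-1/2}\log(2+1/\delta))$. Summing over $\delta$ yields \eqref{kernel}, and the proposition follows. \qed

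\subsection{Auxiliary lemmas}

The first lemma concerns a single site. Let $a\pi_j:=\sqrt j\,\pi_{j-1}$, and write in normal order
$$W(a+a^*)=\sum_{j+k\leq m}w_{jk}(a^*)^ja^k,\qquad w_{jk}=w_{kj}=O(1).$$
Set $c_{jk}:=jw_{jk}$ for $j<k$, and $c_{jj}:=\frac j2w_{jj}$.

\begin{lemma}\label{lem:onesite}
Let $n\geq2$, and assume $gn^{C_0}\leq1$ for a sufficiently large constant $C_0$. Then, on polynomials in $r$ of degree at most $n$,
$$\frac d{dr}=a+g\sum_{1\leq j\leq k}c_{jk}(a^*)^{j-1}a^k+R,$$
where $R$ strictly lowers the degree and $\|R\|\leq g^2n^C$. In particular \eqref{expand} holds with $\kappa=1+gc_{11}$.
\end{lemma}

\begin{proof}
We work with matrices indexed by $\{0,\dots,n\}$. Let $\gamma$ be the standard Gaussian measure. By \eqref{def-U}, $\int e^{-gW}d\gamma=1+O(g)$. So the $r$-marginal of $\rho$ is $e^{-gW_1}d\gamma$, where $W_1-W$ is a bounded constant. Consider the Gram matrix $\Gamma_{jk}:=\int h_jh_ke^{-gW_1}d\gamma$. We have
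$$|e^{-gW_1}-1+gW_1|\leq g^2W_1^2\max(1,e^{-gW_1}).$$
On $\{|r|\leq n\}$ the maximum is $O(1)$, and $\|W_1h_j\|_{L^2(\gamma)}\leq n^C$. On $\{|r|>n\}$ we have $|h_j(r)|\leq(3|r|)^n\leq(3|r|)^{|r|}$, while $\max(1,e^{-gW_1})\,d\gamma\lesssim e^{-cr^2}dr$. It follows that
$$\Gamma=I-g(Y+Y^T)+O(g^2n^C),$$
where $Y$ is the upper triangular matrix
$$Y:=\sum_{j<k}w_{jk}(a^*)^ja^k+\frac12\sum_jw_{jj}(a^*)^ja^j+\frac12(W_1-W).$$

Write $h_k=\sum_{j\leq k}S_{jk}\pi_j$. Then $\Gamma=S^TS$ is the Cholesky factorization. With $S_0:=I-gY$, the matrix $SS_0^{-1}$ is the Cholesky factor of $(S_0^{-1})^T\Gamma S_0^{-1}=I+F$, where $\|F\|_{HS}\leq g^2n^C$.

Let $\mathrm{up}(\cdot)$ keep the entries above the diagonal and half of the diagonal. By the contraction principle, the equation $X=\mathrm{up}(F-X^TX)$ has a solution with $\|X\|_{HS}\leq2\|F\|_{HS}$, and then $I+X$ is the Cholesky factor of $I+F$. By uniqueness, $S=I-gY+O(g^2n^C)$.

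The matrix of $d/dr$ in the basis $(h_j)$ is $a$. Its matrix in the basis $(\pi_j)$ is therefore
$$SaS^{-1}=a+g[a,Y]+O(g^2n^C).$$
We conclude with the identity $[a,(a^*)^ja^k]=j(a^*)^{j-1}a^k$. The remainder strictly lowers the degree because all the other terms do.
\end{proof}

\begin{lemma}\label{lem:sublevel}
Let $2\leq j\leq m$, and let $(\vp_1,\dots,\vp_j)$ be uniformly distributed on $\{\vp_1+\dots+\vp_j=\vt\}\subset(\R/2\pi\Z)^j$. Set
$$S:=\sin\vp_1+\dots+\sin\vp_j,\qquad Q_{j,\vt}(E,\delta):=\mathbb P\big(|S-E|\leq\delta\big).$$
Then, uniformly in $\vt$, $E$ and $0<\delta\lesssim1$:

\noindent$(i)$ $(|E|+\delta)\,Q_{j,\vt}(E,\delta)\lesssim\sqrt\delta$.

\noindent$(ii)$ $(|\sin\vt|+\delta)^2\,Q_{j,\vt}(\pm\sin\vt,\delta)\lesssim\delta\log^2(2+1/\delta)$.
\end{lemma}

\begin{proof}
Set $\lambda:=|\sin\vt|$. In $(ii)$ it suffices to bound $\lambda^2Q$, so we may assume $\lambda>0$. We will use the implication
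\begin{equation}\label{cos}
|\cos u-\cos v|\leq\eta\quad\Longrightarrow\quad u=\pm v+O\big(\eta/|\sin v|\big)\pmod{2\pi}.
\end{equation}
It holds because the numbers $|\sin\frac{u+v}2|$ and $|\sin\frac{u-v}2|$ have product at most $\eta/2$ and sum at least $|\sin v|$.

\smallskip
\noindent\textit{The case $j=2$.} Here $S=2\sin(\vt/2)\cos u$ with $u$ uniform. Put $\varrho:=2|\sin(\vt/2)|$. Then
\begin{equation}\label{arcsine}
Q_{2,\vt}(E,\delta)\lesssim\min\big(1,\sqrt{\delta/\varrho}\big)\1_{\{|E|\leq\varrho+\delta\}},
\end{equation}
which gives $(i)$. The condition $|S\mp\sin\vt|\leq\delta$ reads $|\cos u\mp\cos(\vt/2)|\leq\delta/\varrho$. By \eqref{cos} it has probability $O(\delta/\varrho^2)$. Since $\lambda\leq\varrho$, we get $(ii)$.

\smallskip
\noindent\textit{Item $(i)$ for $j\geq3$.} Condition on $\vp_3,\dots,\vp_j$. The variable $\vt':=\vp_1+\vp_2$ is uniform, and $|\sin(\vt'/2)|^{-1/2}$ is integrable. So \eqref{arcsine} gives $Q\lesssim\sqrt\delta$. Moreover $Q=0$ unless $|E|\lesssim1$.

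\smallskip
\noindent\textit{Item $(ii)$ for $j=3$.} We prove that for every $E$,
\begin{equation}\label{three}
Q_{3,\vt}(E,\delta)\lesssim\lambda^{-1}\delta\log(2+1/\delta).
\end{equation}
View $S$ as a function of $(\vp_1,\vp_2)$. Then $\partial_iS=\cos\vp_i-\cos\vp_3$, and we set $G:=\max(|\partial_1S|,|\partial_2S|)$.

Suppose that $G\leq\eta$. One of the three angles, say $\vp_*$, satisfies $|\sin\vp_*|\geq\lambda/3$. By \eqref{cos}, each angle equals $\pm\vp_*+O(\eta/\lambda)$. Summing, $\vt=h\vp_*+O(\eta/\lambda)$ with $h\in\{3,1,-1\}$. Thus on $\{G\leq\eta\}$ each $\vp_i$ belongs to a set of measure $O(\eta/\lambda)$ which depends only on $\vt$ and $\eta$. In particular $\{G\leq\delta\}$ has measure $O(\delta/\lambda)$.

Next consider the region $\eta/2<G=|\partial_1S|\leq\eta$. For fixed $\vp_2$, the function $S$ is a trigonometric polynomial of degree one in $\vp_1$, so it has at most two arcs of monotonicity. The condition $|S-E|\leq\delta$ thus restricts $\vp_1$ to a set of measure $O(\delta/\eta)$, and the region contributes $O(\delta/\lambda)$. The same is true with $\partial_2S$ in place of $\partial_1S$. Summing over dyadic $\eta\geq\delta$ gives \eqref{three}.

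\smallskip
\noindent\textit{Item $(ii)$ for $j\geq4$.} Conditioning on $\vp_4,\dots,\vp_j$ and using \eqref{three}, we get
\[Q_{j,\vt}(E,\delta)\lesssim\int_0^{2\pi}\min\Big(1,\frac{\delta\log(2+1/\delta)}{|\sin\vt'|}\Big)d\vt'\lesssim\delta\log^2(2+1/\delta).\qedhere\]
\end{proof}

\section{Proof of Proposition \ref{prop:jac}}\label{sec:jac}

\subsection{From polynomial approximation to the Jacobian matrix}

Take $C_2:=\max(4C_1+4,2m)$ and $n:=1+m(K+1)$. Since $K$ is large, $n\leq K^2$. The assumption $T\geq2$ gives $g\leq K^{-C_2/2}$, so Proposition \ref{prop:sqrt} applies. Moreover $T\leq M$ and
$$gn^{C_1}\sqrt T\log T\leq K^{2C_1+1-C_2/2}\leq K^{-1}.$$
Define operators on $\cp_n$ by
\begin{equation}\label{dyson}
B(t):=e^{-t\cl_0}Be^{t\cl_0},\qquad X_0(t):=I,\qquad X_{k+1}(t):=\int_0^tB(u)X_k(u)\,du .
\end{equation}
By Lemma \ref{lem:dyson} below, $\|X_k(t)\|\leq2e^{-k}$ for $0\leq t\leq T$.

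For each coordinate function $z_i$, $1\leq i\leq 2M$, set
$$G_i(t):=e^{t\cl_0}\sum_{k=0}^KX_k(t)z_i,\qquad \ce_i(t):=Be^{t\cl_0}X_K(t)z_i .$$
The operators $\cl$ and $B$ raise the degree by at most $m$. Hence $G_i(t)\in\cp_{1+mK}$, and on this space $\cl=\cl_0+B$. We thus have the exact polynomial identity
$$\partial_tG_i=\cl G_i-\ce_i,\qquad G_i(0)=z_i .$$
With $G=(G_i)$ and $\ce=(\ce_i)$, it reads $\frac d{du}G(t-u,\Phi_uz)=\ce(t-u,\Phi_uz)$. We integrate over $u\in[0,t]$ and differentiate in $z$, which gives
\begin{equation}\label{volterra}
D\Phi_t(z)=DG(t,z)+\int_0^tD\ce(t-u,\Phi_uz)\,D\Phi_u(z)\,du .
\end{equation}
By \eqref{markov}, and since $\|z_i\|_{L^2(\mu_M)}\lesssim1$, we have for $0\leq t\leq T$
\begin{equation}\label{DG}
\int\|DG(t)\|^2_{HS}\,d\mu_M\leq Mn^C,\qquad\int\|D\ce(t)\|^2_{HS}\,d\mu_M\leq Mn^Ce^{-2K}.
\end{equation}

Let $\omega$ be the sum of the Lebesgue measure on $[0,T]$ and the Dirac mass at $T$. Define
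$$y^2:=\int\|D\Phi_t(z)\|^2\,\omega(dt),\qquad y_1^2:=\int\|DG(t,z)\|^2\,\omega(dt),$$
$$y_2^2:=\int\int_0^t\|D\ce(t-u,\Phi_uz)\|^2\,du\,\omega(dt).$$
These quantities are finite for every $z$. By \eqref{volterra} and the Cauchy--Schwarz inequality, $y\leq y_1+y_2y$. Therefore $\|D\Phi_T(z)\|\leq y\leq e^K$ as soon as $y_1\leq\frac12e^K$ and $y_2\leq\frac12$.

By \eqref{DG}, the invariance of $\mu_M$ and Markov's inequality, these two conditions hold outside a set of measure at most $M^3n^Ce^{-2K}$. Since $M^3\leq e^{3K/5}$, $n\leq K^2$ and $K$ is large, this is at most $e^{-K}$. \qed

\subsection{Auxiliary lemma}

\begin{lemma}\label{lem:dyson}
There is an absolute constant $c>0$ with the following property. Let $T\geq2$, and let $B(t)$ be a continuous family of operators on a finite-dimensional Hilbert space such that
$$\|B(t)\|\leq\eta_0,\qquad\Big\|\int_u^tB(v)\,dv\Big\|\leq\eta_0\sqrt{t-u},\qquad0\leq u\leq t\leq T .$$
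If $\eta_0\sqrt T\log T\leq c$, then the iterated integrals in \eqref{dyson} satisfy $\|X_k(t)\|\leq2e^{-k}$ on $[0,T]$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\mathbb C$ with $|\zeta|=e$, and set $\eta:=e\eta_0$. Let $Y(t,u)$ solve $\partial_tY=\zeta B(t)Y$ with $Y(u,u)=I$, and put
$$\Delta(\tau):=\sup_{0\leq t-u\leq\tau}\Big\|Y(t,u)-I-\zeta\int_u^tB(v)\,dv\Big\|,$$
the supremum being over $u,t\in[0,T]$. For $\tau\leq1$ we have $\Delta(\tau)\leq e^{\eta\tau}-1-\eta\tau\leq\eta^2\tau$. Splitting an interval at its midpoint and multiplying the two propagators, we also get
$$\Delta(2\tau)\leq2\Delta(\tau)+\big(\eta\sqrt\tau+\Delta(\tau)\big)^2 .$$
Write $T=2^{i_*}\tau_0$ with $\tau_0\in(\frac12,1]$, and let $\tau_i:=2^i\tau_0$. If $c$ is small, then $(1+2i_*)\eta\sqrt T\leq\frac12$.

We claim that $\Delta(\tau_i)\leq(1+2i)\eta^2\tau_i$ for $i\leq i_*$. This is true for $i=0$. If it holds for some $i<i_*$, then $\Delta(\tau_i)\leq\eta\sqrt{\tau_i}$, and so
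$$\Delta(\tau_{i+1})\leq2(1+2i)\eta^2\tau_i+4\eta^2\tau_i=(3+2i)\eta^2\tau_{i+1}.$$
Consequently $\|Y(t,0)\|\leq1+2\eta\sqrt T\leq2$ on $[0,T]$. Since $Y(t,0)=\sum_k\zeta^kX_k(t)$, Cauchy's estimate concludes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:long}}\label{sec:long}

Let $o$ be the site carrying the vector $e$. We write $|x-o|$ for the distance on the ring, $z_x:=(r_x,p_x)$ and $z(t):=\Phi_tz$.

\subsection{Control of the amplitudes}

Let $\Lambda=\Lambda(z)$ be the smallest number $\geq1$ such that
$$|z_x(t)|\leq\Lambda+\log(1+|x-o|)\qquad\text{for all }x\text{ and all }t\in[0,T].$$
Put $\psi_x:=\exp(2\sqrt{1+|z_x|^2})$. Then $\sup_t\psi_x(t)\leq\psi_x(0)+\int_0^T|\dot\psi_x|\,dt$, and
$$|\dot\psi_x|\lesssim\psi_x\big(|p_x|+|p_{x+1}|+|U'(r_x)|+|U'(r_{x-1})|\big).$$
The measure $\nu$ is invariant, and its one-site marginals are at most $A\rho$. By the Cauchy--Schwarz inequality, $\int\sup_t\psi_x\,d\nu\lesssim AT$. Markov's inequality and a union bound over $x$ now give
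\begin{equation}\label{tail}
\nu(\Lambda>u)\lesssim ATe^{-2u}\sum_x(1+|x-o|)^{-2}\lesssim ATe^{-2u},\qquad u\geq1 .
\end{equation}

\subsection{A rough bound}

The linearized equation couples only neighbouring sites, with coefficients $\pm1$ and $\pm U''(r_x(t))$. Solve it by Picard iteration: $D\Phi_T\,e=\sum_{k\geq0}v_k$, where $v_k$ is the $k$-fold iterated integral. The vector $v_k$ is supported within distance $k$ of $o$, and only involves the $r_x$ with $|x-o|\leq k$. Hence
\begin{equation}\label{picard}
|v_k|\leq\frac{(CT\Theta_k)^k}{k!},\qquad\Theta_k:=1+g\big(\Lambda+\log(1+k)\big)^m .
\end{equation}
For $k\geq1$ we have $\Theta_k\lesssim\Lambda^m\sqrt k$, so $|v_k|\leq(CT\Lambda^m)^k/\sqrt{k!}$. Summing over $k$,
\begin{equation}\label{rough}
|D\Phi_T\,e|\leq\exp\big(CT^2\Lambda^{2m}\big).
\end{equation}

\subsection{Comparison with the chain of length $M$}

We claim that there is an event $\Omega$ such that
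\begin{equation}\label{good}
\nu(\Omega^c)\lesssim ATe^{-K},\qquad|D\Phi_T\,e|\leq Re^{-K}\quad\text{on }\Omega .
\end{equation}
If $T=2$, take $\Omega=\{\Lambda\leq K\}$ and use \eqref{tail} and \eqref{rough}.

Assume now that $T=g^{-2}K^{-C_2}>2$. In particular $gK^m\leq1$. Restrict $z$ to an arc of $M$ sites centred at $o$, and regard the result $\tilde z$ as a configuration on $\Z_M$. Objects attached to the periodic chain started from $\tilde z$ carry a tilde. The law of $\tilde z$ is at most $A\mu_M$. So by Proposition \ref{prop:jac}, and by \eqref{tail} applied to both chains, the event
$$\Omega:=\big\{\Lambda\leq K,\ \tilde\Lambda\leq K,\ \|D\tilde\Phi_T(\tilde z)\|\leq e^K\big\}$$
satisfies the first half of \eqref{good}.

Let $L:=\lfloor M/5\rfloor$, so that $T/L\lesssim K^{-C_2}$. On $\Omega$, both solutions are bounded by $2K$ at the sites $|x-o|\leq2L$, and $U'',U'''$ are $O(1)$ on $[-2K,2K]$. At these sites the two solutions have the same initial data and obey the same equations. Hence $\delta_h(t):=\max_{|x-o|\leq h}|z_x(t)-\tilde z_x(t)|$ satisfies $\delta_h(t)\leq C\int_0^t\delta_{h+1}(u)\,du$ for $h<2L$. Iterating $L$ times,
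$$\sup_{t\leq T}\delta_L(t)\leq4K\frac{(CT)^L}{L!}\leq e^{-L}.$$
For $k\leq L$, the vectors $v_k$ and $\tilde v_k$ only involve sites within distance $L$ of $o$. Changing the coefficients one at a time, we get
$$\sum_{k\leq L}|v_k-\tilde v_k|\leq e^{-L}\sum_{k}\frac{k(CT)^k}{k!}\leq e^{CT-L}\leq1 .$$
For $k>L$ we have $T\lesssim K^{-C_2}k$ and $gT\leq g^{-1}\lesssim\sqrt k$. Therefore
$$T\Theta_k\lesssim T+gT\log^m(1+k)\lesssim K^{-C_2}k+\sqrt k\log^m(1+k).$$
Since $K$ and $L$ are large, \eqref{picard} yields $|v_k|\leq2^{-k}$, and likewise $|\tilde v_k|\leq2^{-k}$. Altogether $|D\Phi_T\,e|\leq e^K+3$ on $\Omega$, which proves \eqref{good}.

\subsection{Conclusion}

On $\Omega$ the integrand in Proposition \ref{prop:long} is at most $e^{-2K}$. By \eqref{rough}, \eqref{tail} and \eqref{good}, the contribution of $\Omega^c$ is at most
\[CT^2\Big(K^{2m}\nu(\Omega^c)+\int\Lambda^{2m}\1_{\{\Lambda>K\}}\,d\nu\Big)\lesssim AT^3K^{2m}e^{-K}.\]
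This completes the proof. \qed

\section{Proof of Theorem \ref{thm:random}}\label{sec:random}

Here $g=\sqrt\theta$, and $W$ is replaced with $W_x(r)=\frac{\alpha_x}3r^3+\frac{g\beta}4r^4$. The Gibbs measure is still an invariant product measure. We use at each site its own orthonormal polynomials, so that \eqref{liouville} is unchanged. In Lemma \ref{lem:onesite} we now have $c_{12}=\alpha_x$, while the other $c_{jk}$ with $1\leq j\leq k$ are $O(g)$. Hence \eqref{expand} becomes
$$\partial_x=a_x+g\alpha_xa_x^2+R_x,\qquad\|R_x\|\leq g^2n^C,$$
and we take $\kappa=1$.

We claim that the conclusion of Proposition \ref{prop:sqrt} holds for all $(\alpha_x)_{x\in\Z_M}$ outside an event of probability at most $e^{-n}$. This is enough. Indeed, Sections \ref{sec:jac} and \ref{sec:long} do not use translation invariance, provided the short chain is given the coefficients $\alpha_x$ of the arc. Since $n\geq K$, the exceptional event can be added to $\Omega^c$. Proposition \ref{prop:long} then holds after averaging over $\alpha$, and we conclude as for Theorem \ref{thm:main}.

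\smallskip

The static bounds of Section \ref{sec:sqrt} are unaffected. So we only need to estimate, for $1\leq\tau=|I|\leq M$,
$$\int_IJe^{-tJ}\iota_1\,\mathrm{diag}(\alpha)\,\iota_2^*e^{tJ_2}\,dt .$$
Its norm depends on $I$ only through $\tau$, and up to an error $O(1)$ we may assume that $\tau$ is an integer. The mean of $\alpha$ is handled by \eqref{kernel}. For the centred part $\xi_x:=\alpha_x-\mathbb E\alpha_x$ we integrate by parts in $t$. The boundary terms have norm $O(1)$, and we are left with
$$\sum_x\xi_x\ck_x,\qquad\ck_x:=\int_Ie^{-tJ}|\ep_x\rangle\langle\ep_x^{\otimes2}|J_2e^{tJ_2}\,dt .$$
We use the matrix Hoeffding inequality \cite[Theorem 1.3]{Tropp}, applied to the self-adjoint dilations. For independent centred variables with $|\xi_x|\leq b$, and fixed $d_1\times d_2$ matrices $\ck_x$, it states that
\begin{equation}\label{hoeffding}
\mathbb P\Big(\Big\|\sum_x\xi_x\ck_x\Big\|\geq ub\Sigma\Big)\leq(d_1+d_2)e^{-u^2/8},\qquad\Sigma^2:=\max\Big(\Big\|\sum_x\ck_x^*\ck_x\Big\|,\Big\|\sum_x\ck_x\ck_x^*\Big\|\Big).
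\end{equation}

To bound $\Sigma$, note that if a measure $\fm$ gives mass at most $\eta$ to every interval of length $1/\tau$, then
\begin{equation}\label{sieve}
\int\Big|\int_Ie^{-2itE}f(t)\,dt\Big|^2\fm(dE)\lesssim\tau\eta\,\|f\|_{L^2(I)}^2 .
\end{equation}
Indeed, we may centre $I$ at $0$. On each interval of length $1/\tau$, the supremum of $|\hat f|^2$ is bounded by a constant times the integral of $\tau|\hat f|^2+\tau^{-1}|\hat f'|^2$ over that interval. Summing and using Plancherel's theorem gives \eqref{sieve}.

\smallskip
\noindent\textit{The first sum.} For $v\in\fh^{\otimes2}$ we have
$$\ck_xv=\int_If_x(t)e^{-tJ}\ep_x\,dt,\qquad f_x(t):=\langle\ep_x^{\otimes2},J_2e^{tJ_2}v\rangle .$$
The spectral measure of $J/2i$ at $\ep_x$ is the arcsine law, up to displacements $O(1/M)$. So \eqref{sieve} applies with $\eta\lesssim\tau^{-1/2}$, and $\|\ck_xv\|^2\lesssim\sqrt\tau\|f_x\|^2_{L^2(I)}$. Next,
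$$\sum_x|f_x(t)|^2=\sum_q\big|\langle J_2u_{2,q},e^{tJ_2}v_q\rangle\big|^2,$$
where $v_q$ is the component of $v$ with total momentum $q$. The spectral measure at $J_2u_{2,q}$ is $4E^2\fm_{2,q}$, for which \eqref{m-a} gives $\eta\lesssim\tau^{-1/2}$. The dual form of \eqref{sieve} thus yields $\sum_x\|f_x\|^2_{L^2(I)}\lesssim\sqrt\tau\|v\|^2$. Hence $\|\sum_x\ck_x^*\ck_x\|\lesssim\tau$.

\smallskip
\noindent\textit{The second sum.} For $v\in\fh$ we have
$$\ck_x^*v=-J_2\int_I\langle\ep_x,e^{tJ}v\rangle\,e^{-tJ_2}\ep_x^{\otimes2}\,dt .$$
The spectral measure at $\ep_x^{\otimes2}$ is the convolution of two arcsine laws, up to displacements $O(1/M)$. The Fourier transform of this convolution is $O((1+|t|)^{-1})$, so \eqref{sieve} applies with $\eta\lesssim\tau^{-1}\log(2+\tau)$. Since $\sum_x|\langle\ep_x,e^{tJ}v\rangle|^2\leq\|v\|^2$, we get $\|\sum_x\ck_x\ck_x^*\|\lesssim\tau\log(2+\tau)$.

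\smallskip

We have shown that $\Sigma^2\lesssim\tau\log(2+\tau)$. Apply \eqref{hoeffding} with $u=n$, and take a union bound over the integers $\tau\leq M$. The exceptional probability is at most $6M^3e^{-n^2/8}\leq e^{-n}$, because $n\geq\log(1/g)$ is large. This proves the claim, and the theorem. \qed

\appendix

\section{Proof of Lemma \ref{lem:reduc}}\label{sec:app}

For an invertible matrix $S$ of size $2N$, set
$$f(S,R):=\sum_j\big(\log\sigma_j(S)-\log R\big)_+=\max_{0\leq k\leq2N}\log\big(R^{-k}\|\wedge^kS\|\big).$$
The second expression shows that $f(SS',RR')\leq f(S,R)+f(S',R')$. By the chain rule and the invariance of $\nu$,
$$\int\frac1i\,f(D\Phi_{iT},R^i)\,d\nu\leq\int f(D\Phi_T,R)\,d\nu,\qquad i\geq1 .$$
The integrand on the left is nonnegative, and converges almost surely to $\sum_j(T\chi_j-\log R)_+$. So Fatou's lemma applies. Finally, Hadamard's inequality for positive definite matrices gives
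$$f(S,R)\leq\frac12\log\det\big(I+R^{-2}S^TS\big)\leq\frac12\sum_e\log\big(1+R^{-2}|Se|^2\big),$$
which concludes the proof. \qed

\end{document}
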